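\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\ctx}{\;|\;}
\newcommand{\WEHA}{\textnormal{WE-HA}^{\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Dialectica Implication via a Single Existential Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"odel's Dialectica interpretation reads an implication as the existence of two functionals, one acting on witnesses and one on counterexamples. Trotta, Spadetto and de Paiva proved that this reading is a provable equivalence in every G\"odel first-order hyperdoctrine whose existential-free predicates are closed under conjunction and implication, and in which falsehood is quantifier-free. Their proof first establishes Independence of Premise, a Markov principle and Skolemisation. We give a short proof from the definitions which needs none of these three principles. It does not use closure under implication or the existence of enough universal-free predicates, so it proves a stronger statement. The same argument determines exactly which G\"odel hyperdoctrines validate the equivalence. We also observe that closure under implication fails in the doctrine of finite-type arithmetic associated with G\"odel's interpretation, whereas our hypotheses hold there.
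\end{abstract}

\section{Introduction}

The Dialectica interpretation \cite{godel58} brings every formula of arithmetic to the shape $\exists u.\forall x.\psi(u,x)$, with $\psi$ quantifier-free. Its clause for implication rests on the equivalence between:
\[ (\exists u.\forall x.\psi(u,x))\to(\exists v.\forall y.\phi(v,y)) \]
and:
\[ \exists f_0,f_1.\forall u,y.\big(\psi(u,f_1(u,y))\to\phi(f_0(u),y)\big). \]
The second formula implies the first intuitionistically. The customary argument for the converse moves one quantifier at a time, by Independence of Premise, a form of Markov's principle and two applications of choice \cite{troelstra}.

The categorical study of this clause begins with de Paiva \cite{depaiva}, in whose Dialectica categories the second formula is the internal hom for a tensor product. Hyland \cite{hyland} and Hofstra \cite{hofstra} developed the construction for fibrations. Trotta, Spadetto and de Paiva \cite{fibration} then described its outputs intrinsically, as \emph{G\"odel fibrations}, by expressing the absence of quantifiers through weak universal properties. A dependent version of that description appears in \cite{twp}.

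For the posetal case, that of \emph{G\"odel doctrines}, the same three authors obtained the clause for implication first as a rule \cite{lfcs} and later as a provable equivalence \cite{notonly,source}. The equivalence is the main result of \cite{source}, where it is Theorem~5.11 (we use the numbering of the arXiv version of May 2022). Its proof, which is the only earlier one we know, follows the customary argument. Each of the three principles is proved for the doctrine as a separate result, and they are then chained together.

The aim of this paper is to prove that theorem without the chain. We write the whole implication as $\exists w.\gamma$ with $\gamma$ existential-free, and consider the one predicate:
\[ \forall x.(\gamma\wedge\psi). \]
It is existential-free and it entails $\exists v.\forall y.\phi$. The definitions of existential-free and quantifier-free predicate, applied once each, now produce the two functionals. The individual moves come from \cite{source,depaiva}, and Remark~\ref{rem:comparison} says where each occurs. What is new is to make them all under the same hypothesis $\gamma$, so that no intermediate implication has to be analysed.

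Section~\ref{sec:doctrines} contains the definitions, and the whole proof is that of Theorem~\ref{thm:main}. The rest of the paper draws consequences: Independence of Premise and the Markov principle become instances of the equivalence, and we obtain necessary and sufficient conditions for it.

\section{Doctrines and quantifier-free elements}\label{sec:doctrines}

Lawvere's hyperdoctrines \cite{lawvere} present a theory as a family of algebras of predicates indexed by contexts. We shall need quantifiers but not equality, and we fix our terminology accordingly.

\subsection{Hyperdoctrines and their internal language}

\begin{definition}
A \textbf{hyperdoctrine} is a functor:
\[ P\colon\mC^{\mathrm{op}}\longrightarrow\mathbf{Hey} \]
into Heyting algebras, where $\mC$ has finite products, such that reindexing along each product projection has a left adjoint $\exists$ and a right adjoint $\forall$, and these commute with substitution in the remaining variables (the Beck-Chevalley condition).
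\end{definition}

The \textbf{first-order hyperdoctrines} of \cite{source} are required to have such adjoints along all arrows. In particular they are hyperdoctrines in the above sense.

We reason in the internal language \cite{pitts}. Terms are arrows of $\mC$, substitution and weakening are reindexing, and the sequent $a:A\ctx\alpha\vdash\beta$ means $\alpha\leq\beta$ in $P(A)$. Types are omitted when they are evident. Many-sorted intuitionistic logic is sound for this language. In particular, every term $t\colon A\to B$ gives:
\[ a:A\ctx\forall b.\beta(a,b)\vdash\beta(a,t(a))\vdash\exists b.\beta(a,b). \]
Types need not be inhabited, so we must exhibit a term even to remove a vacuous universal quantifier.

\subsection{Skolem and G\"odel hyperdoctrines}

Existential-free elements are due to Maietti and Trotta \cite{maiettitrotta} and to Frey \cite{frey}. The four definitions below are those of \cite[Section~3]{source}, written out in the internal language.

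\begin{definition}\label{def:exfree}
A predicate $\alpha\in P(I)$ is \textbf{existential-free} if, for every $f\colon A\to I$ and every $\beta\in P(A\times B)$ with:
\[ a:A\ctx\alpha(f(a))\vdash\exists b.\beta(a,b), \]
some term $g\colon A\to B$ satisfies $a:A\ctx\alpha(f(a))\vdash\beta(a,g(a))$.
\end{definition}

\begin{definition}\label{def:skolem}
A hyperdoctrine $P$ is a \textbf{Skolem hyperdoctrine} if:
\begin{itemize}
\item[(i)] its base $\mC$ is cartesian closed;
\item[(ii)] every $\alpha\in P(I)$ equals $\exists w:W.\gamma(i,w)$ for some object $W$ and some existential-free $\gamma\in P(I\times W)$, which we call a \textbf{cover} of $\alpha$;
\item[(iii)] $\forall b.\beta(a,b)$ is existential-free whenever $\beta$ is.
\end{itemize}
\end{definition}

\begin{definition}\label{def:qfree}
A predicate $\phi\in P(I)$ of a Skolem hyperdoctrine is \textbf{quantifier-free} if it is existential-free and, for every $f\colon A\to I$ and every \emph{existential-free} $\beta\in P(A\times B)$ with:
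\[ a:A\ctx\forall b.\beta(a,b)\vdash\phi(f(a)), \]
some term $g\colon A\to B$ satisfies $a:A\ctx\beta(a,g(a))\vdash\phi(f(a))$.
\end{definition}

\begin{definition}\label{def:godel}
A Skolem hyperdoctrine is a \textbf{G\"odel hyperdoctrine} if every existential-free predicate equals $\forall y.\phi(i,y)$ for some quantifier-free $\phi$.
\end{definition}

Since Definitions~\ref{def:exfree} and~\ref{def:qfree} range over all arrows $f$, both kinds of predicate are stable under substitution and weakening. We use this without further mention.

\section{Implication in Skolem hyperdoctrines}

\subsection{The Dialectica equivalence}

Given $\psi\in P(I\times U\times X)$ and $\phi\in P(I\times V\times Y)$, we define two elements of $P(I)$:
\begin{align*}
L(i)&:=(\exists u.\forall x.\psi(i,u,x))\to(\exists v.\forall y.\phi(i,v,y)),\\
R(i)&:=\exists f_0,f_1.\forall u,y.\big(\psi(i,u,f_1(i,u,y))\to\phi(i,f_0(i,u),y)\big),
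\end{align*}
where $f_0$ has type $V^{I\times U}$ and $f_1$ has type $X^{I\times U\times Y}$.

\begin{theorem}\label{thm:main}
Let $P$ be a Skolem hyperdoctrine such that:
\begin{itemize}
\item[\textnormal{(a)}] the conjunction of two existential-free predicates is existential-free;
\item[\textnormal{(b)}] $\bot$ is existential-free.
\end{itemize}
If $\psi$ is existential-free and $\phi$ is quantifier-free, then $i:I\ctx L(i)\dashv\vdash R(i)$.
\end{theorem}

\begin{proof}
The sequent $R\vdash L$ is intuitionistic. Assume $f_0,f_1$ as in $R$, and $u$ with $\forall x.\psi(i,u,x)$. For each $y$, the instance $x:=f_1(i,u,y)$ gives $\phi(i,f_0(i,u),y)$, so we may take $v:=f_0(i,u)$.

For the converse, choose a cover $L(i)=\exists w:W.\gamma(i,w)$. By (b), applied to $\bot\vdash\exists x:X.\top$ in the empty context, there is a closed term $x_0$ of type $X$. The predicate $\forall x.(\gamma\wedge\psi)$ entails $\forall x.\psi$. By the instance $x:=x_0$ it also entails $\gamma$, and hence $L$. Modus ponens gives:
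\[ i,w,u\ctx\forall x.(\gamma(i,w)\wedge\psi(i,u,x))\vdash\exists v.\forall y.\phi(i,v,y). \]
The premise is existential-free, by (a) and Definition~\ref{def:skolem}(iii). So Definition~\ref{def:exfree} provides a term $g_0\colon I\times W\times U\to V$ for $v$, and moving $y$ into the context we get:
\begin{equation}\label{eq:witness}
i,w,u,y\ctx\forall x.(\gamma(i,w)\wedge\psi(i,u,x))\vdash\phi(i,g_0(i,w,u),y).
\end{equation}
Here $\gamma\wedge\psi$ is existential-free and $\phi$ is quantifier-free. So Definition~\ref{def:qfree} provides a term $g_1\colon I\times W\times U\times Y\to X$ with:
\[ i,w,u,y\ctx\gamma(i,w)\wedge\psi(i,u,g_1(i,w,u,y))\vdash\phi(i,g_0(i,w,u),y), \]
or equivalently:
\[ i,w\ctx\gamma(i,w)\vdash\forall u,y.\big(\psi(i,u,g_1(i,w,u,y))\to\phi(i,g_0(i,w,u),y)\big). \]
As $\mC$ is cartesian closed, we can take $\lambda(i,u).g_0(i,w,u)$ and $\lambda(i,u,y).g_1(i,w,u,y)$ as witnesses for $f_0$ and $f_1$. Thus $\gamma(i,w)\vdash R(i)$, and therefore $L=\exists w.\gamma\vdash R$.
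\end{proof}

We say that $P$ \textbf{validates the Dialectica equivalence} if $L\dashv\vdash R$ for all quantifier-free $\psi$ and $\phi$, over all objects $I,U,X,V,Y$. The theorem of Trotta, Spadetto and de Paiva is the following special case.

\begin{corollary}[{\cite[Theorem~5.11]{source}}]\label{cor:source}
Every G\"odel first-order hyperdoctrine in which $\bot$ is quantifier-free, and whose existential-free predicates are closed under implication and finite conjunction, validates the Dialectica equivalence.
\end{corollary}

\begin{proof}
By definition, a G\"odel hyperdoctrine is a Skolem hyperdoctrine and quantifier-free predicates are existential-free. So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:comparison}
In \cite{source}, Corollary~\ref{cor:source} is assembled from Skolemisation (Proposition~3.11, used twice), Independence of Premise (Theorem~5.7) and the Modified Markov Principle (Theorem~5.9). The first two proofs each choose a cover. The third writes an implication as a universally quantified quantifier-free predicate, which is why closure under implication and Definition~\ref{def:godel} are needed. The proof above chooses one cover and has no counterpart of that third step.

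The idea of covering an implication and conjoining the cover with its antecedent is taken from the proof of \cite[Theorem~5.7]{source}. Extracting first a witness and then a counterexample is how the rule form of the equivalence is proved in \cite{lfcs} and \cite[Theorem~3.16]{source}. Our observation is that this extraction only needs the predicate under $\forall x$ to be existential-free, so that $\gamma$ can be placed there too.

The final $\lambda$-abstraction is the one behind the monoidal closure of Dialectica categories \cite{depaiva,hyland}; see also \cite{nunesvakar}. Those results start from matrices that carry conjunction and implication, and they concern the right adjoint of a tensor product. In Theorem~\ref{thm:main} the implication is that of $P$, and the quantifier-free predicates need not be closed under any connective.
\end{remark}

\subsection{Logical principles}

We can now reverse the usual order of exposition, and read off the two non-intuitionistic principles for implication from the equivalence.

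\begin{proposition}\label{prop:principles}
Every G\"odel hyperdoctrine that validates the Dialectica equivalence satisfies \textbf{Independence of Premise}:
\[ i:I\ctx\alpha(i)\to\exists b.\delta(i,b)\vdash\exists b.(\alpha(i)\to\delta(i,b)) \]
for $\alpha$ existential-free and $\delta$ arbitrary, and the \textbf{Modified Markov Principle}:
\[ i:I\ctx(\forall b.\alpha(i,b))\to\phi(i)\vdash\exists b.(\alpha(i,b)\to\phi(i)) \]
for $\alpha$ existential-free and $\phi$ quantifier-free.
\end{proposition}

\begin{proof}
Let $B$ be the type of $b$. In both cases write $\alpha=\forall z:Z.\psi$ with $\psi$ quantifier-free, so that $\alpha$ entails every instance of $\psi$ in $z$.

For the first principle, write $\delta(i,b)=\exists c:C.\forall y.\phi(i,b,c,y)$ with $\phi$ quantifier-free, and take $U=1$, $X=Z$ and $V=B\times C$. The premise is then $L$, and $R$ entails $\exists b,c.\forall y.(\alpha\to\phi)$, hence $\exists b.(\alpha\to\delta)$.

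For the second, take $U=V=Y=1$ and $X=B\times Z$. The premise is again $L$, and $R$ entails $\exists b,z.(\psi\to\phi)$, hence $\exists b.(\alpha\to\phi)$.
\end{proof}

\section{A characterisation of the Dialectica equivalence}

It is natural to ask how much of the hypotheses of Theorem~\ref{thm:main} is necessary. For G\"odel hyperdoctrines there is an exact answer.

\subsection{Necessary and sufficient conditions}

Hypothesis (b) served only to supply a term of type $X$, and such a term is not needed before the context of \eqref{eq:witness} is reached. This suggests the following statement.

\begin{theorem}\label{thm:char}
A G\"odel hyperdoctrine $P$ validates the Dialectica equivalence if and only if:
\begin{itemize}
\item[\textnormal{(a)}] the conjunction of two existential-free predicates is existential-free;
\item[\textnormal{(b$'$)}] whenever $P(A)$ contains a quantifier-free predicate, there is an arrow $A\to X$ for every object $X$.
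\end{itemize}
\end{theorem}

\begin{proof}
Assume (a) and (b$'$), and let $\gamma$ be a cover of $L$. The predicate $\gamma\wedge\forall x.\psi$ is existential-free and entails $\exists v.\forall y.\phi$, so for some term $g_0$ we have:
\[ i,w,u,y\ctx\gamma(i,w)\wedge\forall x.\psi(i,u,x)\vdash\phi(i,g_0(i,w,u),y). \]
The conclusion is quantifier-free, so (b$'$) gives a term of type $X$ in this context. Hence in this context $\forall x.(\gamma\wedge\psi)$ entails the premise. This proves \eqref{eq:witness}, and the rest of the proof of Theorem~\ref{thm:main} applies unchanged.

Conversely, assume the equivalence. For (a), let $\alpha,\beta\in P(I)$ be existential-free. Substitution preserves conjunction and existential-freeness, so it suffices to check Definition~\ref{def:exfree} for $\alpha\wedge\beta$ with $f$ the identity. If $\alpha\wedge\beta\vdash\exists b.\delta$, then Proposition~\ref{prop:principles} gives $\beta\vdash\exists b.(\alpha\to\delta)$. Since $\beta$ is existential-free, some term $g$ satisfies $\beta\vdash\alpha\to\delta(i,g(i))$, that is, $\alpha\wedge\beta\vdash\delta(i,g(i))$.

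For (b$'$), let $\phi\in P(A)$ be quantifier-free and let $X$ be any object. Take $I=A$, $U=V=Y=1$ and $\psi(a,x):=\phi(a)$. Then:
\[ a:A\ctx\phi(a)\vdash L(a)\vdash R(a)\vdash\exists x:X.\top. \]
As $\phi$ is existential-free, we obtain an arrow $A\to X$.
\end{proof}

\subsection{Two examples}

Our first example shows that (b$'$) does not follow from (a), so that hypothesis (b) cannot simply be deleted from Theorem~\ref{thm:main}. Related small models, obtained by applying the Dialectica construction to posets, are studied in \cite{bjp}.

\begin{example}
Let $\mC$ be the cartesian closed poset $\{0<1\}$. Let $P(0)=\{*\}$ and let $P(1)$ be the chain $\{\bot<m<\top\}$. The left and right adjoints along $0\to1$ send $*$ to $\bot$ and to $\top$. Each Beck-Chevalley equation either involves an identity arrow or takes values in $P(0)$, so $P$ is a first-order hyperdoctrine.

The only case in which Definitions~\ref{def:exfree} and~\ref{def:qfree} impose a condition is $A=1$, $B=0$, where no term $g$ exists. It follows that the existential-free predicates are $*$, $m$ and $\top$, and the quantifier-free ones are $*$ and $m$. Since $\bot=\exists x:0.{*}$ and $\top=\forall x:0.{*}$, this is a G\"odel hyperdoctrine. Its existential-free predicates are closed under finite conjunction and implication. However, for $I=U=V=Y=1$, $X=0$, $\psi=*$ and $\phi=m$, we find $L=(\top\to m)=m$ and $R=\bot$.
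\end{example}

\begin{remark}
The same predicates refute the Modified Markov Principle. Thus Theorem~5.9 in the arXiv version of \cite{source}, which assumes only closure under implication, also needs an assumption such as inhabitation of types. Its proof uses this when moving universal quantifiers across a conjunction. The main theorem of that paper is unaffected, since its hypothesis on $\bot$ makes every type inhabited.
\end{remark}

The second example shows what is gained by dropping closure under implication.

\begin{example}
Let $\WEHA$ be weakly extensional Heyting arithmetic in all finite types. Let $S$ be its extension by the axiom of choice, Markov's principle and Independence of Premise for purely universal premises, all in finite types. Every formula of $\WEHA$ without quantifiers is equivalent to a prime formula. We use the characterisation and soundness theorems for the Dialectica interpretation \cite[Chapter~8]{kohlenbach}. They state that, if a formula $\theta(a)$ has translation $\exists u.\forall x.\theta_D(a,u,x)$, then:
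\begin{itemize}
\item[(C)] $S$ proves that $\theta$ is equivalent to its translation;
\item[(S)] if $S$ proves $\theta$, then $\WEHA$ proves $\theta_D(a,t(a),x)$ for some terms $t$.
\end{itemize}
Let $\mC$ be the cartesian closed category of tuples of finite types and tuples of terms, taken up to provable extensional equality in $\WEHA$. Let $P(A)$ be the Lindenbaum algebra of $S$ in context $A$. This is a hyperdoctrine; we make no claim about adjoints along arrows other than projections.

The existential-free predicates are exactly the classes of the formulae $\forall x.p$ with $p$ prime. Indeed, these formulae are stable under substitution. If $\forall x.p\vdash\exists b.\beta$, we write $\beta$ as $\exists v.\forall y.q$ with $q$ prime by (C), and then (S) supplies a term for $b$. Conversely, an existential-free predicate has the form $\exists u.\forall x.p(a,u,x)$ by (C), and so equals $\forall x.p(a,t(a),x)$ for some $t$. This class is closed under $\wedge$ and $\forall$. Moreover every prime formula $q$ is quantifier-free, by (S) applied to $(\forall b,x.p)\to q$. Together with (C), this shows that $P$ is a G\"odel hyperdoctrine satisfying (a) and (b).

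Now let $H(e,n)$ be a prime formula saying that the $e$-th Turing machine halts within $n$ steps. If existential-free predicates were closed under implication, then $\neg\forall n.\neg H(e,n)$ would be existential-free. By Markov's principle it equals $\exists n.H(e,n)$, so $S$ would prove $H(e,n)\to H(e,t(e))$ for some closed term $t$. By (S) this formula would be provable in $\WEHA$, and hence true. Since $t$ denotes a total computable function, the halting problem would be decidable.

The equivalence itself is of course classical for $S$. The point is that this doctrine satisfies the hypotheses of Theorem~\ref{thm:main}, while it violates the closure hypothesis of Corollary~\ref{cor:source}.
\end{example}

\section{Conclusion}

G\"odel's clause for implication follows from one cover and one application of each of the two weak universal properties that define quantifier-freeness. Independence of Premise and the Modified Markov Principle can be derived afterwards. What a G\"odel hyperdoctrine needs for this is precisely closure of its existential-free predicates under conjunction, together with the inhabitation condition (b$'$). We have treated only posetal fibres and quantifiers along projections. It would be interesting to know whether the same argument describes exponentials in the proof-relevant and dependent G\"odel fibrations of \cite{fibration,twp}.

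\end{document}
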